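\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\es}{\mathbb S}
\newcommand{\haus}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{Spheres whose projections have no area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq 3$ and $n\geq k+2$. We construct a homeomorphism of $\er^n$ whose restriction to the $k$-sphere has positive and finite Lebesgue area, although each of its projections to $\er^k$ has Lebesgue area zero. For $n=k+1$ we obtain infinite area and projections of bounded area. Hence the areas of Lebesgue and Ge\"ocze differ whenever $3\leq k<n$, and Chogoshvili's conjecture on stable intersections fails for spheres and cells.
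\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous mapping of a $k$-dimensional sphere or cell into $\er^n$. We ask whether the area of $f$, or at least the fact that $f$ is $k$-dimensional, can be detected from its projections to $k$-planes.

For curves this is elementary, since the length is at most the sum of the variations of the coordinates. For $k\geq2$ there are two classical notions of area. The Lebesgue area $L(f)$ is defined by approximation, and the Ge\"ocze area $G(f)$ is assembled from the topological degrees of the coordinate projections $p_I\circ f$ (see Definition \ref{areas}). Their equality was a central problem of area theory, and its main ingredient is the inequality
\begin{equation}\label{cesari}
L(f)\leq\sum_I L(p_I\circ f).
\end{equation}
Cesari proved it for $k=2$, $n=3$ (see \cite{Ce}) and Federer \cite{F55} for $k=2$ and all $n$. The general theory of Demers and Federer \cite{DF}, Federer \cite{F61} and Gariepy \cite{Ga} works under the assumption that
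\begin{equation}\label{hyp}
k=2\qquad\text{or}\qquad \haus^{k+1}(\text{image of }f)=0 .
\end{equation}
Nishiura \cite{Ni} pointed out an obstacle to extending the two-dimensional method, and Goffman and Ziemer \cite{GZ} treated classes of Sobolev mappings with exponents above $k-1$. To our knowledge it has remained open whether \eqref{hyp} can be dropped.

Dimension theory has a qualitative form of the same question. A compact set $X\subset\er^n$ is \emph{removable} from a plane $P$ if the inclusion of $X$ is a uniform limit of continuous mappings $X\to\er^n\setminus P$. Chogoshvili \cite{Ch} claimed in 1938 that a $k$-dimensional compact set cannot be removable from every $(n-k)$-plane. Sternfeld \cite{Ste} disproved this for planes parallel to the coordinate planes, and Dranishnikov \cite{Dr} found a two-dimensional compact set in $\er^4$ which is removable from all $2$-planes. On the other hand, Dobrowolski, Levin and Rubin \cite{DLR} showed that the claim is true for two-dimensional discs. We know of no earlier answer for cells or spheres of higher dimension.

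We answer both questions in the negative. Write $\es=\es^k\subset\er^{k+1}\subset\er^n$, and call an embedding $f\colon\es\to\er^n$ \emph{flat} if it extends to a homeomorphism of $\er^n$.

\begin{thm}\label{main}
Let $k\geq3$ and $n\geq k+2$. There is a flat embedding $f\colon\es\to\er^n$ such that
$$
0<L(f)<\infty\quad\text{and}\quad L(p\circ f)=0\ \text{ for every linear }p\colon\er^n\to\er^k .
$$
Moreover, $f\in W^{1,q}(\es,\er^n)$ for every $1\leq q<k-1$.
\end{thm}

The restriction $k\geq 3$ is necessary by Federer's theorem. So is $n\geq k+2$, because a sphere in $\er^{k+1}$ is not removable from any line through a point that it encloses (compare the proof of Corollary \ref{conseq}). Nevertheless \eqref{cesari} fails for hypersurfaces too.

\begin{thm}\label{hyper}
Let $k\geq3$ and $0<M\leq\infty$. There is a flat embedding $f\colon\es\to\er^{k+1}$ such that $L(f)\geq M$ and $L(p\circ f)\leq1$ for every orthogonal projection $p\colon\er^{k+1}\to\er^k$. If $M<\infty$, we can also achieve $L(f)<\infty$.
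\end{thm}

We prove the lower bounds for the restriction of $f$ to the closed upper hemisphere $\es_+$. Thus both theorems hold for cells as well.

\begin{cor}\label{conseq}
Let $3\leq k<n$.
\begin{enumerate}
\item[(a)] Inequality \eqref{cesari} fails with any multiplicative constant, even for embedded spheres and cells of finite area. There are such embeddings with $G(f)<L(f)$.
\item[(b)] If $n\geq k+2$, there is a flat $k$-sphere in $\er^n$ which is removable from every $(n-k)$-plane.
\end{enumerate}
\end{cor}

In Section \ref{sec:volume} we show that the convergence theorem of \cite{F61} also fails without \eqref{hyp}.

Our starting point is the method used by Hencl, Kauranen and Luisto \cite{HKL} to study the inverse of a $BV$ homeomorphism in $\er^3$. They enclose a slice of the homeomorphism in the image of a thin box. Gustin's boxing inequality bounds what is enclosed by a Lebesgue area, and the two-dimensional case of \eqref{cesari} bounds this area by degrees of projections. We play these two estimates against each other. Our surface is a slice of a homeomorphism, obtained as the intersection of the images of thinner and thinner boxes. The degrees of its projections are read off from the plane sections of these images, while for hypersurfaces the boxing inequality forces the area to be large. The new point is Theorem \ref{squeeze}: for $k\geq3$ the fibres of a box can be made short by discarding only a neighbourhood of its boundary and of a set of codimension two, and the degrees hardly notice this.

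Several ingredients have earlier sources. The flow in Lemma \ref{flow} is a form of the stretching between dual skeleta used by Stallings \cite{Sta}. Building a counterexample from nested neighbourhoods with controlled plane sections is in the spirit of \cite{Dr}. The planar set in Lemma \ref{planar} is a well-known example of Besicovitch type, see \cite[Chapter 9]{Ma}.

We finish the introduction with the definitions.

\begin{defn}\label{areas}
For a Lipschitz mapping $g\colon\es\to\er^n$ let $A(g)=\int_{\es}J_g\,d\haus^k$, where $J_g$ is the $k$-dimensional Jacobian. The \emph{Lebesgue area} of a continuous $f\colon\es\to\er^n$ is
$$
L(f)=\inf\Bigl\{\liminf_{j\to\infty}A(g_j):\ g_j\text{ Lipschitz},\ g_j\to f\text{ uniformly}\Bigr\}.
$$
Smooth or piecewise linear approximations give the same number. For a continuous $g\colon\es\to\er^k$ and an open $D\subset\es$ let $v(g,D)=\int_{\er^k}|\deg(g,D,y)|\,dy$, where the degree is taken to be $0$ for $y\in g(\partial D)$. We set
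$$
V(g)=\sup\sum_D v(g,D),\qquad G(f)=\sup\sum_D\Bigl(\sum_I v(p_I\circ f,D)^2\Bigr)^{1/2},
$$
with suprema over finite families of disjoint open sets. The definitions on $\es_+$ are the same, with $D$ in the interior of $\es_+$.
\end{defn}

Often only polyhedral regions $D$ are allowed. This can only decrease $V$ and $G$, so our results cover that convention too.

\section{Preliminaries}

Until the end of Section \ref{sec:squeeze} we assume that $k\geq3$ and $n=k+d$ with $d\in\{1,2\}$. We denote by $\Pi$ the compact manifold of linear mappings $p\colon\er^n\to\er^k$ with $pp^T=\id$. A \emph{plane} is a set $P=p^{-1}(y)$ with $(p,y)\in\Pi\times\er^k$, so it has dimension $d$. Lebesgue measure is denoted by $|\cdot|$.

\subsection{Degree and area}
We use the standard properties of the degree (see \cite{FG}) and Hopf's extension theorem \cite[Section 3.6]{GP}: a mapping from the boundary of a compact connected oriented $k$-manifold to $\es^{k-1}$ extends to the whole manifold if its total degree is zero. The next lemma is classical (compare \cite{F48}). We prove it because definitions vary.

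\begin{lem}\label{LV}
For every continuous $g\colon\es\to\er^k$ we have $L(g)=V(g)$.
\end{lem}

\begin{proof}
For a Lipschitz mapping, the absolute value of the degree is at most the number of preimages for a.e.\ $y$. The stability of the degree, the area formula and Fatou's lemma thus give $V(g)\leq L(g)$.

For the converse take a grid of open cubes $Q\subset\er^k$ with side $\delta$ and centres $y_Q$. Consider the finitely many pairs $(Q,D)$ in which $D$ is a component of $g^{-1}(Q)$ meeting $g^{-1}(y_Q)$. Since $g(\partial D)\subset\partial Q$, the degree $\deg(g,D,\cdot)$ equals a constant $m_D$ on $Q$. Hence $\sum_D|m_D|\delta^k\leq V(g)$.

Choose compact connected smooth $k$-manifolds $D'\subset D$ containing $D\cap g^{-1}(y_Q)$ in their interiors. Take a smooth $g_1$ with $|g_1-g|<\delta$, so close to $g$ that $g_1(D')\subset Q$, no centre is attained outside the interiors of the sets $D'$, and the degree of $g_1$ on $D'$ at $y_Q$ is $m_D$. Inside $D'$ pick $|m_D|$ disjoint closed balls. Map each of them diffeomorphically, with the sign of $m_D$, onto a ball in $Q$ centred at $y_Q$. By Hopf's theorem these mappings and $g_1|_{\partial D'}$ extend to a mapping of the rest of $D'$ into $Q\setminus\{y_Q\}$, which we may take Lipschitz.

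We obtain a Lipschitz mapping $g_2$ which covers a small concentric cube $Q'\subset Q$ exactly $\sum|m_D|$ times, the sum being over the sets $D$ paired with $Q$. Let $R$ map each $Q'$ homothetically onto $Q$, and $\overline Q\setminus Q'$ radially onto $\partial Q$. Then $A(R\circ g_2)=\sum_D|m_D|\delta^k\leq V(g)$ and $|R\circ g_2-g|\leq C\delta$.
\end{proof}

\subsection{The boxing inequality}
We write $\haus^s_\infty$ for the Hausdorff content. We need the following relative form of Gustin's inequality \cite{Gu}, and we recall its standard proof.

\begin{lem}\label{boxing}
Let $Q\subset\er^m$, $m\geq2$, be an open cube and let $W\subset Q$ be open with $|W|\leq|Q|/2$. Then
$$
\haus^{m-1}_\infty(W)\leq C_m\haus^{m-1}(Q\cap\partial W).
$$
\end{lem}

\begin{proof}
Let $x\in W$. By continuity there is $s\in(0,1]$ such that $W$ fills exactly half of the cube $Q_x=x+s(Q-x)$. The relative isoperimetric inequality gives $(\diam Q_x)^{m-1}\leq C\haus^{m-1}(Q_x\cap\partial W)$. Now apply the Vitali covering lemma to the cubes $Q_x$.
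\end{proof}

\subsection{Negligible sets}
For $d=1$ we call $Z\subset\er^n$ \emph{negligible} if $|p(Z)|=0$ for every $p\in\Pi$. For $d=2$ we call $Z$ \emph{negligible} if $Z\cap P$ is at most countable for every plane $P$. It is important that no exceptional planes are allowed here.

\begin{lem}\label{generic}
Let $d=2$ and let $Z\subset\er^{n}$ be contained in finitely many smooth $k$-dimensional submanifolds $Z_l$. Then there are polynomial mappings $F\colon\er^n\to\er^n$, of bounded degree and arbitrarily close to the identity, such that $F(Z)$ is negligible.
\end{lem}

\begin{proof}
Fix an integer $\nu>\dim(\Pi\times\er^k)$ and let $\mathcal F$ be the space of polynomial mappings of degree at most $2\nu$. Consider the tuples $(p,y,z_1,v_1,\dots,z_\nu,v_\nu)$ in which the points $z_i$ are distinct and $v_i$ is a unit tangent vector to some $Z_l$ at $z_i$. They form finitely many manifolds of dimension
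$$
\dim(\Pi\times\er^k)+\nu(2k-1)<2k\nu .
$$
The values and first derivatives of $F\in\mathcal F$ at $\nu$ distinct points can be prescribed arbitrarily. Hence for each tuple
\begin{equation}\label{tangent}
pF(z_i)=y,\qquad pDF(z_i)v_i=0,\qquad i=1,\dots,\nu,
\end{equation}
are $2k\nu$ independent affine conditions on $F$. The pairs consisting of a tuple and a solution $F$ therefore form manifolds of dimension less than $\dim\mathcal F$. So almost every $F$ satisfies \eqref{tangent} for no tuple.

Take such an $F$ and a plane $P=p^{-1}(y)$. At a non-isolated point $z$ of $Z_l\cap F^{-1}(P)$ there is a unit tangent vector $v$ with $pDF(z)v=0$. Thus there are fewer than $\nu$ such points, and $Z\cap F^{-1}(P)$ is at most countable.
\end{proof}

For $d=1$ we need negligible sets which are large for the boxing inequality.

\begin{lem}\label{planar}
There is a compact subset $E$ of a closed disc $\Delta\subset\er^2$ such that $\haus^1_\infty(E)>0$ and $|F(E\times[0,1]^{k-1})|=0$ for every $C^1$ mapping $F\colon\Delta\times[0,1]^{k-1}\to\er^k$.
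\end{lem}

\begin{proof}
Let $r_j=1/j!$ and let $(\theta_j)$ be a dense sequence of unit vectors in $\er^2$. Generation $1$ is a disc $\Delta$ of diameter $1$. We replace each disc of generation $j$ by a row of $j+1$ discs of diameter $r_{j+1}$ with disjoint interiors, placed along its diameter in the direction $\theta_j$. Let $E$ be the limit set, and let $\lambda$ be a weak limit of the uniform probability measures on the centres.

An open set $O$ with $r_{j+1}\leq\diam O<r_j$ meets at most $C$ discs of generation $j$. In each of them it meets at most $3\diam O/r_{j+1}$ discs of generation $j+1$. Hence $\lambda(O)\leq C\diam O$, and $\haus^1_\infty(E)>0$.

A \emph{block} of generation $j$ is the product of a disc of generation $j$ and a cube of the subdivision of $[0,1]^{k-1}$ with side $r_j$. We give it the weight $r_j^k$. The blocks form a tree, and the weight of a block is the sum of the weights of its children. Fix $\eps>0$ and a branch of the tree, shrinking to a point $z$. Since $DF(z)$ has a kernel, there is a unit vector $\theta\in\er^2$ such that $DF(z)$ has rank at most $k-1$ on $T=\er\theta\times\er^{k-1}$.

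If $j$ is large and $|\theta_j-\theta|<\eps$, then the children of the $j$-th block of the branch lie within $C\eps r_j$ of $z+T$. Their image lies within $C\eps r_j$ of a $(k-1)$-dimensional ball of radius $Cr_j$, so it has measure at most $C\eps r_j^k$, where $C=C(k,F)$. On each branch select the first block for which this last estimate holds. The selected blocks have total weight at most $1$, and their children cover $E\times[0,1]^{k-1}$. Thus $|F(E\times[0,1]^{k-1})|\leq C\eps$.
\end{proof}

\section{Properties of tubes}

\subsection{Plane sections of open sets}
Let $U\subset\er^n$ be open, let $e\colon\es\to U$ be continuous and let $P=p^{-1}(y)$ be a plane. If $\Gamma$ is a component of $U\cap P$, then $e^{-1}(\Gamma)$ is compact and relatively open in $e^{-1}(P)$. We set
$$
\ind(e,\Gamma)=\deg(p\circ e,D,y),
$$
where $D\supset e^{-1}(\Gamma)$ is open and $\overline D$ contains no other point of $e^{-1}(P)$. The preimage of $\Gamma$ under a homotopy in $U$ is again compact and relatively open in the preimage of $P$. Hence $\ind(e,\Gamma)$ depends only on the homotopy class of $e$ in $U$. Only finitely many components meet $e(\es)$, and we define
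$$
N(U,e;p,y)=\sum_\Gamma|\ind(e,\Gamma)| .
$$
When $U$ is enlarged, components merge and their indices add, so $N$ does not increase.

\begin{defn}
For $d=2$ the pair $(U,e)$ is \emph{admissible} if $N(U,e;p,y)=0$ for all $(p,y)$. For $d=1$ it is \emph{admissible} if $\int_{\er^k}N(U,e;p,y)\,dy<1$ for all $p\in\Pi$.
\end{defn}

\begin{lem}\label{adm}
The function $N(U,e;\cdot,\cdot)$ is upper semicontinuous. If $(U,e)$ is admissible, then the following hold.
\begin{enumerate}
\item[(i)] There is a compact set $X$ with $e(\es)\subset X\subset U$ such that $(U',e)$ is admissible for every open $U'\supset X$.
\item[(ii)] If $U'$ is open, $e(\es)\subset U'\subset U$ and $U\setminus U'$ is negligible, then $(U',e)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $P=p^{-1}(y)$ and let $\Gamma_i$ be the components of $U\cap P$ that meet $e(\es)$. Choose connected relatively open sets $\Gamma_i'\subset\subset\Gamma_i$ containing $e(\es)\cap\Gamma_i$. For small $\delta$ the sets
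$$
O_i=\{z+w:\ z\in\Gamma_i',\ w\perp P,\ |w|<\delta\}
$$
are disjoint open subsets of $U$. Let $(p',y')$ be close to $(p,y)$ and let $P'$ be the corresponding plane. Then $e(\es)\cap P'\subset\bigcup_iO_i$. Each $P'\cap O_i$ is a graph over $\Gamma_i'$, hence connected, and
$$
\deg(p'\circ e,e^{-1}(O_i),y')=\ind(e,\Gamma_i).
$$
So the indices for $P'$ are sums of disjoint groups of the indices for $P$. This gives $N(U,e;p',y')\leq N(U,e;p,y)$ and proves the semicontinuity. Since $N$ is finite and vanishes for $|y|>\max|e|$, it is also bounded.

(i) Exhaust $U$ by increasing open sets $U_m\subset\subset U$ containing $e(\es)$, and write $N_m=N(U_m,e;\cdot,\cdot)$. For a fixed plane, $U_m$ eventually contains all the sets $\Gamma_i'$. Hence $N_m$ decreases pointwise to $N(U,e;\cdot,\cdot)$. Consider the sets $\{N_m\geq1\}$ if $d=2$, and the sets $\{p:\int N_m(p,y)\,dy\geq1\}$ if $d=1$. They are compact, by semicontinuity and Fatou's lemma. They decrease and have empty intersection. So one of them is empty, and we take $X=\overline{U_m}$.

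(ii) For $d=1$ and fixed $p$, the sections of $U$ and $U'$ coincide for a.e.\ $y$. For $d=2$, a planar domain remains connected after countably many points are removed. So $\Gamma\mapsto\Gamma\cap U'$ is a bijection between the components which preserves the indices.
\end{proof}

\subsection{Tubes and their limits}
We identify $\es\times\er^d$ with an open subset of $\er^n$ through $(x,t)\mapsto \exp(t)x$ if $d=1$, and $(x,t_1,t_2)\mapsto(\exp(t_1)x,t_2)$ if $d=2$. Thus $\es\times\{0\}=\es$. We write $\pr(x,t)=x$.

\begin{defn}
A \emph{tube} is a pair $\tau=(H,B)$, where $H$ is a smooth diffeomorphism of $\er^n$ and $B=\prod_{l=1}^d(-b_l,b_l)$. We put $U_\tau=H(\es\times B)$. A \emph{core} of $\tau$ is a continuous mapping $\es\to U_\tau$ homotopic in $U_\tau$ to $H(\cdot,0)$. We write $N_\tau=N(U_\tau,e;\cdot,\cdot)$, where $e$ is any core, and we call $\tau$ \emph{admissible} if $(U_\tau,e)$ is.

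A tube $(H\circ\Psi,B')$ is an \emph{$\eps$-refinement} of $\tau$ if $\overline{B'}\subset B$, the diffeomorphism $\Psi$ is the identity outside a compact subset of $\es\times B$, and $|\pr\Psi(x,t)-x|\leq\eps$ on $\es\times B$.
\end{defn}

We attach three more objects to a tube. Its \emph{corner sections} are
$$
c^\pm_\tau(x)=H\bigl(x,\pm(b_1,\dots,b_d)\bigr).
$$
The size of its fibres is measured by
$$
\omega_l(\tau,x)=\max\bigl\{|H(x,t)-H(x,t')|:\ t,t'\in\overline B,\ t_m=t'_m\text{ for }m\neq l\bigr\}.
$$
Finally, let $K_0\subset\es$ be the set of points within distance $1/2$ of the centre of $\es_+$, and let
$$
\mu(\tau)=\inf\bigl\{\haus^k\bigl(g(\es)\cap H(K_0\times B)\bigr):\ g\text{ is a core of }\tau\bigr\}.
$$
For a core $g$, the mapping $\pr\circ H^{-1}\circ g$ has degree one and so it is onto. Since $\pr\circ H^{-1}$ is Lipschitz on $U_\tau$, we always have $\mu(\tau)>0$.

We will build sequences $\tau_j=(H_j,B_j)$, $j\geq0$, in which $\tau_{j+1}$ is an $\eps_j$-refinement of $\tau_j$. Once $\tau_j$ is known, fix $0<\delta_j\leq2^{-j-2}$ such that $|H_j(x,t)-H_j(x',t)|\leq2^{-j}$ for $|x-x'|\leq\delta_j$ and $t\in\overline{B_j}$. We require that
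\begin{equation}\label{fast}
\sum_{i\geq j}\eps_i\leq\delta_j\quad\text{for every }j .
\end{equation}
This holds if we choose $\eps_j\leq\min_{i\leq j}2^{i-j-1}\delta_i$ at each step.

\begin{prop}\label{limit}
Assume \eqref{fast}, $\diam B_j\to0$ and $\max_{l,x}\omega_l(\tau_j,x)\to0$. Then $H_j$ converges uniformly to a homeomorphism $H$ of $\er^n$, and $f=H|_{\es}$ satisfies
\begin{enumerate}
\item[(i)] $\max\{|H_j(x,t)-f(x)|:\ x\in\es,\ t\in\overline{B_j}\}\to0$,
\item[(ii)] $L(p\circ f)\leq\liminf_{j}\int_{\er^k}N_{\tau_j}(p,y)\,dy$ for every $p\in\Pi$,
\item[(iii)] $L(f)\geq L(f|_{\es_+})\geq\mu(\tau_j)$ for every $j$.
\end{enumerate}
\end{prop}

\begin{proof}
For $m\geq j$ the mapping $H_j^{-1}\circ H_m$ is the identity outside $\es\times B_j$. It maps $\es\times B_j$ onto itself and moves the first coordinate by at most $\delta_j$. Hence
$$
|H_m-H_j|\leq 2^{-j}+d\max_{l,x}\omega_l(\tau_j,x).
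$$
This gives uniform convergence and (i). Moreover, $H=H_j$ outside $\es\times B_j$, and
\begin{equation}\label{position}
H(x,t)\in H_j\bigl(\{x'\in\es:|x'-x|\leq\delta_j\}\times\overline{B_j}\bigr)\quad\text{for }(x,t)\in\es\times B_j .
\end{equation}
By \eqref{position}, $H$ is injective on $\es$. A point $z\notin\es$ lies outside $\es\times\overline{B_j}$ for some $j$, and then no other point is mapped to $H(z)=H_j(z)$. So $H$ is continuous, injective and proper. By invariance of domain it is a homeomorphism of $\er^n$.

(ii) Fix a finite family of disjoint open sets $D\subset\es$ and a plane $P=p^{-1}(y)$. Discard those $D$ for which $y\in p(f(\partial D))$. For large $j$, by (i), the sets $H_j(\partial D\times B_j)$ miss $P$ and
$$
\deg(p\circ f,D,y)=\deg(p\circ H_j(\cdot,0),D,y).
$$
Each component of $U_{\tau_j}\cap P$ is then either contained in $H_j(D\times B_j)$ or disjoint from it. The last degree is the sum of the indices of the components of the first kind. Therefore
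$$
\sum_D|\deg(p\circ f,D,y)|\leq\liminf_{j\to\infty}N_{\tau_j}(p,y),
$$
and (ii) follows from Fatou's lemma and Lemma \ref{LV}.

(iii) The first inequality follows by restriction. Let $g$ be Lipschitz on $\es_+$ with $|g-f|<\delta$. Take a Lipschitz $f_1$ on $\es$ with $|f_1-f|<\delta$ and extend $g-f_1$ by reflection. This extends $g$ to $\es$ with $|g-f|<3\delta$.

Fix $j$. We have $f(\es)\subset\overline{U_{\tau_{j+1}}}\subset U_{\tau_j}$. If $\delta$ is small, then $g(\es)\subset U_{\tau_j}$, and \eqref{position} gives $|\pr H_j^{-1}(g(x))-x|<1/2$ on $\es$. Hence $g$ is a core of $\tau_j$, and only points of $\es_+$ are mapped to $H_j(K_0\times B_j)$. By the area formula $A(g|_{\es_+})\geq\mu(\tau_j)$.
\end{proof}

\section{Squeezing theorem for admissible tubes}\label{sec:squeeze}

In this section we shorten the fibres of a tube without losing admissibility.

\begin{thm}\label{squeeze}
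Let $\tau=(H,B)$ be an admissible tube and let $K\subset\es$ be a closed hemisphere. Let $i\in\{1,\dots,d\}$, $1\leq q<k-1$ and $\eps>0$. Then $\tau$ has an admissible $\eps$-refinement $\tau'=(H',B')$ such that the $i$-th side of $B'$ is half of that of $B$, and
\begin{enumerate}
\item[(a)] $\omega_l(\tau',x)\leq\omega_l(\tau,x)+\eps$ for all $l$ and $x$, and $\omega_i(\tau',x)\leq\eps$ for $x\in K$,
\item[(b)] $A(c^\pm_{\tau'})\leq A(c^\pm_\tau)+\eps$ and $\|c^-_{\tau'}-c^-_\tau\|_{W^{1,q}}\leq\eps$,
\item[(c)] $|U_{\tau'}|\geq|U_\tau|-\eps$.
\end{enumerate}
\end{thm}

Over $K$ the new fibres will be almost horizontal and will follow the short orbits of the next lemma. This is the place where $k\geq3$ is needed.

\begin{lem}\label{flow}
Let $\eta>0$ and let $\chi\in C^\infty(\es,[0,1])$ vanish near some point. There are a smooth flow $(\varphi_s)_{s\in\er}$ on $\es$, a smooth function $u\colon\es\to[-1,1]$ and a set $Y$ contained in finitely many $(k-2)$-dimensional submanifolds, with the following properties.
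\begin{enumerate}
\item[(i)] Every orbit has diameter less than $\eta$.
\item[(ii)] For $x\in\supp\chi$ the function $s\mapsto u(\varphi_s(x))$ is nondecreasing. If also $x\notin Y$, then $u(\varphi_{\pm T}(x))=\pm1$ for large $T$.
\item[(iii)] The functions $\gamma^\pm_T=\chi\cdot(1\mp u\circ\varphi_{\pm T})$ satisfy, as $T\to\infty$,
$$
\haus^k(\{\gamma^\pm_T\neq0\})\to0,\quad\|\gamma^+_T\|_{W^{1,1}}\to0,\quad\|\gamma^-_T\|_{W^{1,q}}\to0\ \text{ for }1\leq q<k-1.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Take a rescaled stereographic chart in which $\supp\chi\subset(-1,1)^k$, and multiply the coordinates by a large integer $m$. Let $\kappa\in C_0^\infty((-2m,2m)^k,[0,1])$ equal $1$ on $Q=[-m,m]^k$. Let $\varphi_s$ be the flow of the vector field
$$
\frac{\kappa(x)}{2\pi}\bigl(\sin2\pi x_1,\dots,\sin2\pi x_k\bigr).
$$
Each nonconstant orbit stays in a cube of side $1/2$ inside $[-2m,2m]^k$, which gives (i) for large $m$. The cube $Q$ is invariant, and on $Q$ the mapping $\varphi_s$ multiplies each $|\tan\pi x_l|\in[0,\infty]$ by $e^s$.

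Choose smooth nondecreasing functions $\beta$ and $\vartheta$ such that $\beta=0$ on $[0,1]$, $\beta=1$ on $[2,\infty]$, $\vartheta=-1$ on $[0,k-2]$ and $\vartheta=1$ on $[k-1,k]$. Set
$$
u(x)=\kappa(x)\,\vartheta\Bigl(\sum_{l=1}^k\beta(|\tan\pi x_l|)\Bigr).
$$
Then
\begin{equation}\label{us}
u(\varphi_s(x))=\vartheta\Bigl(\sum_{l=1}^k\beta(e^s|\tan\pi x_l|)\Bigr)\quad\text{for }x\in Q,
\end{equation}
which is nondecreasing in $s$. Let $Y$ consist of the points of $Q$ with at least two coordinates in $\frac12\mathbb Z$. For $x\in Q\setminus Y$ at least $k-1$ of the numbers $|\tan\pi x_l|$ are positive and finite. So the sum in \eqref{us} is at least $k-1$ for large $s$, and at most $1\leq k-2$ for large $-s$. This proves (ii).

By \eqref{us} we have $|\nabla\gamma_T^\pm|\leq Ce^T$ for $T\geq 0$. If $\gamma_T^+(x)\neq0$, then at least two of the numbers $|\tan\pi x_l|$ are smaller than $2e^{-T}$. Such points have measure at most $Ce^{-2T}$. If $\gamma^-_T(x)\neq0$, then at least $k-1$ of these numbers exceed $e^T$. Such points have measure at most $Ce^{-(k-1)T}$. This proves (iii).
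\end{proof}

We will also use the following elementary fact. A smooth function $h\colon\es\times[-\frac12,\frac12]\to(-1,1)$ with $\partial_th>0$ extends to a smooth function on $\es\times\er$ such that, for some $\delta>0$,
\begin{equation}\label{extend}
\partial_th>0\ \text{ everywhere}\qquad\text{and}\qquad h(x,t)=t\ \text{ for }|t|\geq1-\delta .
\end{equation}
Indeed, it is enough to extend $\partial_th$ to a positive function with the appropriate integrals over $[-1,-\frac12]$ and $[\frac12,1]$.

\begin{proof}[Proof of Theorem \ref{squeeze}]
After rescaling and relabelling the variables $t_l$ we may assume that $B=(-1,1)^d$ and $i=1$. We write the formulas for $d=2$. For $d=1$ omit $t_2$ and put $\zeta=1$ below. Let $\Lambda\geq1$ be a Lipschitz constant of $H$ on $\es\times\overline B$, and let $B_\eta=(-1+\eta,1-\eta)^d$.

\emph{Step 1: general position.} Fix $0<\eta<\min\{1/4,\eps/(6\Lambda)\}$ so small that $(H,B_{2\eta})$ is admissible, which is possible by Lemma \ref{adm} (i). We also require that $|H(\es\times B_{2\eta})|>|U_\tau|-\eps$, and that the corner sections of $(H,B_\eta)$ satisfy (b) with $\eps/3$. Choose $\chi$ equal to $1$ on the $\frac14$-neighbourhood of $K$ and vanishing near the opposite pole. Let $\varphi_s$, $u$ and $Y$ be given by Lemma \ref{flow}.

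If $d=1$, then $H(Y\times B_\eta)$ lies in finitely many $(k-1)$-dimensional submanifolds. It is therefore negligible, and we put $\tilde H=H$. If $d=2$, apply Lemma \ref{generic} to $H(Y\times B_\eta)$. Take $\xi\in C_0^\infty(U_\tau)$ equal to $1$ on $H(\es\times B_\eta)$ and put
$$
\tilde H=\bigl(\id+\xi\,(F-\id)\bigr)\circ H .
$$
In both cases $\tilde H(Y\times B_\eta)$ is negligible. We take $F$ so close to the identity that the following hold:
\begin{itemize}
\item $\tilde H$ is a diffeomorphism, $|\tilde H-H|<\eta$, and $H^{-1}\circ\tilde H$ moves the first coordinate by less than $\eta$;
\item the tube $\tilde\tau=(\tilde H,B_\eta)$ satisfies $U_{\tilde\tau}\supset H(\es\times B_{2\eta})$ and has $H(\cdot,0)$ as a core;
\item the corner sections of $\tilde\tau$ satisfy (b) with $\eps/2$.
\end{itemize}
By the second property, $\tilde\tau$ is admissible.

\emph{Step 2: the new tube.} For $T\geq0$, $z\in\es$ and $|t|\leq\frac12$ define
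$$
h_T(z,t)=2\eta t+(1-2\eta)\bigl[\chi(z)\,u(\varphi_{2Tt}(z))+2(1-\chi(z))\,t\bigr].
$$
Then $\partial_th_T\geq2\eta$ and
\begin{equation}\label{ends}
h_T(z,\pm\tfrac12)=\pm\bigl(1-\eta-(1-2\eta)\gamma^\pm_T(z)\bigr).
\end{equation}
Extend $h_T$ as in \eqref{extend}. Take $\sigma,\zeta\in C_0^\infty((-1,1))$ with $\sigma(t)=2t+1$ for $|t|\leq\frac12$, $0\leq\zeta\leq1$, and $\zeta(t)=1$ for $|t|\leq1-\eta$. Set
\begin{gather*}
\Psi_T(x,t_1,t_2)=\bigl(z,\ \zeta(t_2)h_T(z,t_1)+(1-\zeta(t_2))t_1,\ t_2\bigr),\\
\text{where }z=\varphi_{-T\sigma(t_1)\zeta(t_2)}(x).
\end{gather*}
This is the composition of the diffeomorphism $(x,t)\mapsto(z,t)$ with a diffeomorphism that changes only $t_1$. It is the identity outside a compact subset of $\es\times B$. We put
$$
H'=\tilde H\circ\Psi_T,\qquad B'=(-\tfrac12,\tfrac12)\times(-1+\eta,1-\eta).
$$
For every $T$ this is a $2\eta$-refinement, and hence an $\eps$-refinement, of $\tau$.

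\emph{Step 3: the fibres.} Let $t,t'\in\overline{B'}$ differ only in the $l$-th coordinate, and write $\Psi_T(x,t)=(z,s)$ and $\Psi_T(x,t')=(z',s')$. Then $s$ and $s'$ differ only in the $l$-th coordinate, and $z,z'$ are within $\eta$ of $x$. Hence
\begin{equation}\label{fibre}
|H'(x,t)-H'(x,t')|\leq|H(x,s)-H(x,s')|+4\Lambda\eta ,
\end{equation}
which gives the first part of (a). Now let $x\in K$ and $l=1$. Then $\chi(z)=1$ and $\varphi_{2Tt_1}(z)=\varphi_{-T}(x)$, so
$$
s_1=2\eta t_1+(1-2\eta)\,u(\varphi_{-T}(x)).
$$
The same formula holds for $s_1'$ with $t_1'$ in place of $t_1$. Thus $|s-s'|\leq2\eta$, and \eqref{fibre} gives $\omega_1(\tau',x)\leq6\Lambda\eta\leq\eps$.

\emph{Step 4: admissibility.} We have $U_{\tau'}=\tilde H(W_T)$, where
$$
W_T=\bigl\{(z,t)\in\es\times B_\eta:\ h_T(z,-\tfrac12)<t_1<h_T(z,\tfrac12)\bigr\}.
$$
By \eqref{ends} and Lemma \ref{flow} (ii), the open sets $W_T$ increase with $T$, and their union $W$ contains $(\es\setminus Y)\times B_\eta$. The mapping
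$$
e(z)=\tilde H\bigl(z,(1-2\eta)\chi(z)u(z),0\bigr)
$$
does not depend on $T$ and is a core of $\tilde\tau$. It is also a core of $\tau'$, because $H'(\cdot,0)=e\circ\varphi_{-T}$.

The set $U_{\tilde\tau}\setminus\tilde H(W)$ is negligible, so $(\tilde H(W),e)$ is admissible by Lemma \ref{adm} (ii). By Lemma \ref{adm} (i), the tube $\tau'$ is admissible for all large $T$. Since $|\tilde H(W_T)|\to|U_{\tilde\tau}|>|U_\tau|-\eps$, we also obtain (c) for large $T$.

\emph{Step 5: the corner sections.} Let
$$
g_T^\pm(z)=\tilde H\bigl(z,h_T(z,\pm\tfrac12),\pm(1-\eta)\bigr).
$$
Then $c^-_{\tau'}=g^-_T$ and $c^+_{\tau'}=g_T^+\circ\varphi_{-2T}$, so $A(c^\pm_{\tau'})=A(g^\pm_T)$. By \eqref{ends}, the mappings $g^\pm_T$ and $c^\pm_{\tilde\tau}$ agree on $\{\gamma_T^\pm=0\}$, and so do their derivatives a.e.\ on this set. Everywhere, $Dg^\pm_T$ is the sum of a bounded matrix and a matrix of rank at most one and norm at most $C|\nabla\gamma^\pm_T|$. Minors are affine along rank one directions, and therefore
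$$
|Dg_T^\pm|+J_{g^\pm_T}\leq C\bigl(1+|\nabla\gamma^\pm_T|\bigr)
$$
with $C$ independent of $T$. By Lemma \ref{flow} (iii) we get $A(g_T^\pm)\to A(c^\pm_{\tilde\tau})$ and $g^-_T\to c^-_{\tilde\tau}$ in $W^{1,q}$. So (b) holds for large $T$.
\end{proof}

\section{Proof of main Theorem \ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Let first $n=k+2$. We begin by finding one admissible tube. The diffeomorphism
$$
H_0(z)=(z_1+z_n^2,\ z_2+z_n^3,\ z_3,\dots,z_n)
$$
maps $\es\times\er^2$, which is the complement of the $z_n$-axis, onto the complement of the curve
$$
Z=\{(s^2,s^3,0,\dots,0,s):\ s\in\er\}.
$$
Any four points of $Z$ are affinely independent, so $Z$ is negligible. Let $e=H_0(\cdot,0)$. The pair $(\er^n,e)$ is admissible, because planes are connected and a mapping $\es\to\er^k$ has total degree zero. By Lemma \ref{adm} (ii) the pair $(\er^n\setminus Z,e)$ is admissible. By Lemma \ref{adm} (i) the tube $\tau_0=(H_0,(-b,b)^2)$ is admissible for large $b$.

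We obtain $\tau_{j+1}$ from $\tau_j$ by Theorem \ref{squeeze}, with $\eps=\eps_j$ as in \eqref{fast} and with $q=q_j\nearrow k-1$. The pair $(i,K)$ runs cyclically through all choices in which $K$ is the upper or the lower hemisphere. Then $\diam B_j\to0$. If every pair has been used between steps $m$ and $j$, then (a) gives
$$
\max_{l,x}\omega_l(\tau_j,x)\leq\sum_{r\geq m}\eps_r\leq\delta_m .
$$
So Proposition \ref{limit} applies and yields a flat embedding $f$.

All the tubes are admissible, so $L(p\circ f)=0$ for $p\in\Pi$ by Proposition \ref{limit} (ii). An arbitrary linear mapping into $\er^k$ is the composition of some $p\in\Pi$ with a linear mapping of $\er^k$, so the same conclusion holds for it. By Proposition \ref{limit} (iii),
$$
L(f)\geq L(f|_{\es_+})\geq\mu(\tau_0)>0 .
$$
The sections $c^-_{\tau_j}$ converge uniformly to $f$. By (b) they have bounded areas and form a Cauchy sequence in $W^{1,q}$ for each $q<k-1$. Hence $L(f)<\infty$ and $f\in W^{1,q}$.

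For $n>k+2$ we regard $f$ as a mapping into $\er^{k+2}\times\{0\}\subset\er^n$, and we extend the homeomorphism by the identity in the remaining variables. The Lebesgue area does not change, since the orthogonal projection onto $\er^{k+2}$ does not increase $A$.
\end{proof}

\section{Hypersurfaces}

In this section we prove Theorem \ref{hyper}, so $d=1$, and then we derive the remaining claims of the introduction. We insert into a tube two families of negligible walls, one attached to each side. Every core has to separate them, and by the boxing inequality this takes a large area.

\begin{lem}\label{walls}
Let $\tau=(H,B)$ be an admissible tube and let $M<\infty$. Then $\tau$ has an admissible $0$-refinement $\tau'=(H',\frac12B)$ with $\mu(\tau')\geq M$ and $\omega_1(\tau',\cdot)\leq\omega_1(\tau,\cdot)$.
\end{lem}

\begin{proof}
We may assume that $B=(-1,1)$. By a fixed smooth chart we identify $[0,1]^k$ with a subset of $K_0$. Place two disjoint similar copies of the disc $\Delta$ from Lemma \ref{planar} in $(0,1)^2$, and let $E^-$ and $E^+$ be the corresponding copies of $E$. For a large integer $m$ put
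\begin{gather*}
E_m^\pm=\bigcup_{a\in\{0,\dots,m-1\}^2}\frac{a+E^\pm}{m},\qquad F^\pm=E^\pm_m\times[0,1]^{k-2}\subset\es,\\
Z^-=F^-\times[-1,\tfrac12],\qquad Z^+=F^+\times[-\tfrac12,1].
\end{gather*}
By Lemma \ref{planar} the set $H(Z^-\cup Z^+)$ is negligible. Choose a smooth $w\colon\es\to(-1,1)$ with $w=\mp\frac34$ on $F^\pm$. Its graph lies in $W=(\es\times B)\setminus(Z^-\cup Z^+)$. With $e(x)=H(x,w(x))$, the pair $(H(W),e)$ is admissible by Lemma \ref{adm} (ii). Let $X\subset H(W)$ be the compact set given by Lemma \ref{adm} (i).

The set $W$ is open and meets each $\{x\}\times\er$ in an interval. By a partition of unity there are smooth functions $w^-<w<w^+$ with graphs in $W$ such that
$$
H^{-1}(X)\subset W'=\{(x,t):\ w^-(x)<t<w^+(x)\}\subset W .
$$
By \eqref{extend} there is a diffeomorphism $\Psi(x,t)=(x,h(x,t))$, equal to the identity outside a compact subset of $\es\times B$, which maps $\es\times\frac12B$ onto $W'$. Then $\tau'=(H\circ\Psi,\frac12B)$ is an admissible $0$-refinement of $\tau$, and its fibres are contained in those of $\tau$.

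Let $g$ be a core of $\tau'$ and let $\Sigma=H^{-1}(g(\es))$. The mapping $H^{-1}\circ g$ is homotopic in $W'$ to the graph of $w$, which is a star-shaped sphere in $\er^{k+1}$. So its winding number is $1$ around the points of $Z^-$ and $0$ around the points of $Z^+$.

Fix $z\in[0,1]^{k-2}\times[-\frac12,\frac12]$ and one of the $m^2$ squares $Q=(a+(0,1)^2)/m$. The points of $(Q\times\{z\})\setminus\Sigma$ with winding number $1$, and those with winding number $0$, form two disjoint relatively open sets. Their relative boundaries lie in $\Sigma$. Each of them contains a copy of $E$ of content at least $c/m$, and one of them fills at most half of the square. By Lemma \ref{boxing},
$$
\haus^1\bigl(\Sigma\cap(Q\times\{z\})\bigr)\geq c/m .
$$
We sum over the squares and integrate in $z$. By Eilenberg's inequality \cite[2.10.25]{Fe}, the integral of the $\haus^1$ measures of the slices of a set is at most a constant times its $\haus^k$ measure. Since $H$ and the chart are bi-Lipschitz on the relevant compact sets, we obtain
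$$
\haus^k\bigl(g(\es)\cap H(K_0\times B)\bigr)\geq cm ,
$$
with $c>0$ independent of $m$ and $g$. As $\Psi$ preserves the first coordinate, this means that $\mu(\tau')\geq cm$. It remains to take $m\geq M/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
Let $\tau_0=(\rho\id,(-1,1))$. Then $N_{\tau_0}(p,y)\leq2$ for $|y|<\rho$ and $N_{\tau_0}(p,y)=0$ for $|y|>\rho$. So $\tau_0$ is admissible for small $\rho>0$.

If $M<\infty$, we apply Lemma \ref{walls} once and then iterate Theorem \ref{squeeze} as in Section \ref{sec:main}. Proposition \ref{limit} gives a flat embedding $f$ with $L(p\circ f)\leq1$ for all $p\in\Pi$ and $L(f|_{\es_+})\geq\mu(\tau_1)\geq M$. The corner sections have bounded areas, so $L(f)<\infty$.

If $M=\infty$, we alternate the steps of that iteration with applications of Lemma \ref{walls}, with constants tending to infinity. These additional steps do not increase $\omega_1$, so Proposition \ref{limit} still applies. It gives $L(p\circ f)\leq1$ and $L(f|_{\es_+})\geq\sup_j\mu(\tau_j)=\infty$.
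\end{proof}

\subsection{Ge\"ocze area and removability}

\begin{proof}[Proof of Corollary \ref{conseq}]
By Lemma \ref{LV} we have
$$
G(f|_{\es_+})\leq G(f)\leq\sum_IV(p_I\circ f)=\sum_IL(p_I\circ f).
$$
So (a) follows from Theorem \ref{main} if $n\geq k+2$, and from Theorem \ref{hyper} with a large finite $M$ if $n=k+1$.

For (b) let $f$ be as in Theorem \ref{main}. Let $P=p^{-1}(y)$ with $pp^T=\id$, and let $\delta>0$. There is a Lipschitz $g\colon\es\to\er^k$ with $|g-p\circ f|<\delta$ and $A(g)<|B(y,\delta)|$. It omits some $y'\in B(y,\delta)$. The mapping
$$
\tilde f=f+p^T(g+y-y'-p\circ f)
$$
is within $2\delta$ of $f$, and $p\circ\tilde f=g+y-y'$ omits $y$. Thus $\tilde f\circ f^{-1}$ moves $f(\es)$ off $P$ by less than $2\delta$.
\end{proof}

\subsection{The enclosed volume is not stable under approximation}\label{sec:volume}

Under \eqref{hyp}, Federer \cite{F61} proved that if smooth mappings $g_j$ with bounded areas converge uniformly to $f$, then $\int g_j^*\alpha$ converges for every smooth $k$-form $\alpha$, and the limit depends only on $f$ and $\alpha$. Without \eqref{hyp} this fails already for $\alpha=z_1\,dz_2\wedge\dots\wedge dz_{k+1}$, whose integral is the enclosed volume.

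\begin{thm}
Let $k\geq3$. There are a flat embedding $f\colon\es\to\er^{k+1}$ and two sequences of smooth embeddings $g_j^+$ and $g_j^-$, with bounded areas and converging uniformly to $f$, such that
$$
\inf_j\Bigl(\int_{\es}(g_j^+)^*\alpha-\int_{\es}(g_j^-)^*\alpha\Bigr)>0 .
$$
\end{thm}

\begin{proof}
Start from the tube $\tau_0$ in the proof of Theorem \ref{hyper}. Iterate Theorem \ref{squeeze} as in Section \ref{sec:main}, requiring in addition that $\sum_j\eps_j\leq|U_{\tau_0}|/2$. Put $g_j^\pm=c^\pm_{\tau_j}$. These embeddings have bounded areas by (b), and they converge to $f$ by Proposition \ref{limit} (i). They parametrize the two boundary components of $U_{\tau_j}$, and $H_j$ preserves orientation. By Stokes' theorem the difference of the integrals equals $|U_{\tau_j}|$, which is at least $|U_{\tau_0}|/2$ by (c).
\end{proof}

\end{document}
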